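\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\Aff}{{\mathbb A}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\ocal}{\mathcal{O}}
\newcommand{\rcal}{\mathcal{R}}
\newcommand{\tcal}{\mathcal{T}}
\newcommand{\ucal}{\mathcal{U}}
\newcommand{\mm}{\mathfrak{m}}
\renewcommand{\phi}{\varphi}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\De}{\Delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newenvironment{rmk}{\medskip\noindent{\it Remark:\/}}{\medskip}

\begin{document}

\title[Entire curves in affine surfaces without rational curves]{Constructing
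non-archimedean entire curves\\ in affine surfaces without rational curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} We show that in positive characteristic an affine variety
carrying a non-archimedean entire curve need not contain a rational curve.
Over every complete algebraically closed non-archimedean field of
characteristic $p>0$, and for every $\ga$, we construct a smooth affine surface
which has a Zariski dense entire curve but no algebraic curve of geometric
genus $\le\ga$. The surfaces are finite \'etale covers of the affine plane.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be an algebraically closed field, complete with respect to a
non-trivial non-archimedean absolute value. An {\it entire curve\/} in a
variety $X$ over $K$ is a non-constant analytic map $\Aff^1\to X$. When $X$ is
affine, this is a non-constant solution of the equations of $X$ in everywhere
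convergent power series. Berkovich \cite{Be} proved that a smooth projective
curve of positive genus has no entire curves, and Cherry \cite{Ch2} proved the
same for abelian varieties. Cherry conjectured that a smooth projective variety
with an entire curve always contains a rational curve, and he verified this for
large classes of surfaces \cite{Ch1} (see \cite[Conjecture~1]{RV}; see also
\cite{JV, Mo}).

For affine varieties, many results are known which point in the same direction.
An entire curve in $\PP^n$ cannot omit $n+1$ hypersurfaces in general position
(Ru \cite{Ru}). An, Cherry and Wang \cite{ACW} showed, in any characteristic,
that an entire curve in a smooth projective variety is algebraically degenerate
if it omits irreducible divisors whose classes in the N\'eron--Severi group are
linearly dependent. Complements of fewer divisors are studied in
\cite{AWW, LW}, and the analogy with integral points is developed in
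\cite{ALW}. These results leave open the affine form of Cherry's question:
{\it must an affine variety with an entire curve contain a polynomial curve, or
at least a rational curve?}

We answer this question negatively for every field $K$ of characteristic $p>0$.
In fact, an entire curve imposes no bound at all on the least genus of an
algebraic curve. For each $\ga\ge1$ we construct a smooth affine surface $X$,
finite and \'etale over $\Aff^2$, such that
\begin{itemize}
\item $X$ has a Zariski dense entire curve, and
\item every algebraic curve in $X$ has geometric genus $>\ga$
\end{itemize}
(Theorems \ref{main} and \ref{main2}). By Berkovich's theorem, there are no such
examples of dimension one. The construction uses the Frobenius map throughout,
and we make no claim about characteristic zero or about projective varieties.

For odd $p$, our surfaces are given by two equations of the form
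$z^p-z=q(x)-q'(y)$, where $z^p-z=q(x)$ and $z^p-z=q'(y)$ are curves of the kind
studied by van der Geer and van der Vlugt \cite{GV}. The polynomials $q,q'$ come
from powers of two self-adjoint Laurent polynomials $\phi,\psi$ in the Frobenius
operator. The adjoint used here goes back to Ore; see Poonen \cite{Po}.
Factorizations of self-adjoint operators of this kind, and Witt vectors of length
two when $p=2$, have been used by Ito, Takeuchi and Tsushima
\cite{ITT1, ITT2, ITT3} to compute the zeta functions of these curves.

The proof has two parts. First we show, by a descent on the height, that
\begin{itemize}
\item $X$ has no curves of small genus whenever its coefficients admit a
specialization under which $\phi$ degenerates and $\psi$ does not.
\end{itemize}
Then we iterate the classical Darboux transformation $DD^*\mapsto D^*D$ to
obtain a complete metric space of parameters $\psi$ such that
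\begin{itemize}
\item $X$ contains polynomial curves for a dense set of parameters, and these
converge to an entire curve for every parameter.
\end{itemize}
Baire's theorem provides a parameter to which both statements apply. We assume
that $p$ is odd in Sections \ref{s-deg} and \ref{s-lim}, and we give the changes
needed for $p=2$ in Section \ref{s-two}.

\section{Degeneration of an Artin--Schreier surface}\label{s-deg}

This section is purely algebraic. Let $k$ be an algebraically closed field of
characteristic $p>2$, and let $\rcal=k[\tau,\tau^{-1}]$ be the ring of Laurent
polynomials with the commutation rule $\tau c=c^p\tau$. It acts on every perfect
$k$-algebra $L$ by $\tau(x)=x^p$, and it has the anti-involution
$(c\tau^i)^*=\tau^{-i}c$. We put $\wp(h)=h^p-h$, and we write $f\equiv f'$ if
$f-f'\in\wp(L)$. Since $f^p\equiv f$, we have
\begin{equation}\label{adj}
x\cdot\al(y)\equiv\al^*(x)\cdot y\qquad(x,y\in L,\ \al\in\rcal)\;.
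\end{equation}
In particular, if $\al=\sum c_i\tau^i$ is self-adjoint, then
$x\cdot\al(x)\equiv q_\al(x)$, where
$$q_\al(x):=c_0x^2+2\sum_{i>0}c_ix^{p^i+1}\;.$$
For us, $L$ will be the perfect closure of a function field $F$. Note that if
$h\in L$ and $\wp(h)\in F$, then $h$ is both separable and purely inseparable
over $F$, so that $h\in F$.

Given $g,a,g',a'\in k$ with $gg'\ne0$, we consider the self-adjoint operators
$$\phi=g\tau+a+\tau^{-1}g\,,\qquad\psi=g'\tau+a'+\tau^{-1}g'\,,$$
and for $m\ge1$ the surface
$$X_m(\phi,\psi)=\big\{z_j^p-z_j=q_{\phi^j}(x)-q_{\psi^j}(y),\quad
j=m,\,m+1\big\}\subset\Aff^4\;.$$
It is finite and \'etale over the $(x,y)$-plane, hence smooth. It is irreducible,
because every non-trivial $\FF_p$-linear combination of the two right-hand sides
has degree $p^m+1$ or $p^{m+1}+1$ in $x$ and so is not of the form $\wp(h)$.

We fix an integer $\ga\ge1$ and choose $m$ so that
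\begin{equation}\label{E}
E:=p^{m+1}-p^m-p>2(p+1)\ga\;.
\end{equation}

\begin{thm}\label{nocurves} Suppose that $g,a,g',a'$ lie in a valuation ring
$\ocal$ of $k$ in which $g'$ is a unit and $g$ is not. Then every algebraic curve
in $X_m(\phi,\psi)$ has geometric genus $>\ga$.\end{thm}

The descent which proves the theorem mixes the coordinates $x$ and $y$, so we
begin by passing to matrices. For a vector or matrix $M$, we let $M^{(p^i)}$
denote the result of raising all the entries to the power $p^i$. We use the form
$\ip{v}{w}=v_1w_1-v_2w_2$. The adjoint of a $2\times2$ matrix over $k$ is then
$$M^*=\begin{pmatrix}M_{11}&-M_{21}\\-M_{12}&M_{22}\end{pmatrix}.$$
We extend this to matrices over $\rcal$ by $(M\tau^i)^*=\tau^{-i}M^*$. As in
(\ref{adj}), we have $\ip{v}{\Theta w}\equiv\ip{\Theta^*v}{w}$. We shall work with
operators of the form
\begin{equation}\label{Phi}
\Phi=G\tau+S+\tau^{-1}G^*\,,\qquad S^*=S\,,\quad\det G\ne0\,,
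\end{equation}
where $G$ and $S$ are $2\times2$ matrices over $k$.

Let $C$ be a smooth projective curve of genus $\le\ga$, and let $F=k(C)$. We say
that $v\in F^2$ is {\it isotropic\/} for $\Phi$ if $v$ is non-constant and
$$\ip{v}{\Phi^jv}\equiv0\qquad(j=m,\,m+1)\;.$$
If $U$ is a matrix over $\rcal$ with $U^*U=UU^*=1$, and if $v=U\tilde v$ is
isotropic for $\Phi$, where $\tilde v\in F^2$, then $\tilde v$ is isotropic for
$U^*\Phi U$. For $P\in C$, we let
$$N_P(v)=\max\{0,\,-\ord_Pv_1,\,-\ord_Pv_2\}\;.$$
We call $P$ a {\it pole\/} of $v$ if $N_P(v)>0$, and we call $\sum_PN_P(v)$ the
{\it height\/} of $v$.

\begin{lem}\label{direction} Let $v$ be isotropic for an operator {\rm(\ref{Phi})},
and suppose that $dv\ne0$. Then there is a non-zero constant vector $\eta\in k^2$
such that
\begin{itemize}
\item[(i)] $dv=\eta\,\omega$ for a rational differential $\omega$ on $C$;
\item[(ii)] $G^*\eta$ is proportional to $\eta^{(p)}$;
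\item[(iii)] $\ord_P\ip{\eta}{v}>-N_P(v)$ for some pole $P$ of $v$.
\end{itemize}\end{lem}

\begin{proof} Write $\Phi^j=\sum_{|i|\le j}M_{ji}\tau^i$. The top coefficient is
the invertible matrix
$$M_{jj}=G_j:=GG^{(p)}\cdots G^{(p^{j-1})}\;.$$
Since $\Phi^j$ is self-adjoint, the isotropy of $v$ gives equations
\begin{equation}\label{star}
\sum_{i=1}^j\ip{v}{M_{ji}v^{(p^i)}}+\rho_j=h_j^p-h_j\qquad(j=m,\,m+1)\,,
\end{equation}
with $h_j\in F$ and $\rho_j=\frac12\ip{v}{M_{j0}v}$. All that we shall use about
$\rho_j\in F$ is that $\ord_P\rho_j\ge-2N_P(v)$ at the poles of $v$.

For $P\in C$, put $\mu_P=-\min\{\ord_Pdv_1,\,\ord_Pdv_2\}$. Let $P$ be a pole of
$v$, let $t$ be a local parameter at $P$, and write
$$v=t^{-N}b\,,\qquad dv=t^{-\mu}\eta_P\,dt\qquad(N=N_P(v),\ \mu=\mu_P)\,,$$
so that the vectors $b$ and $\eta_P$ are regular and non-zero at $P$. The left
side of (\ref{star}) has a pole of order at most $(p^j+1)N$. Hence $h_j$, like
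$\rho_j$, has a pole of order at most $(p^{j-1}+1)N$. Differentiating
(\ref{star}), we obtain
$$\sum_{i=1}^j\ip{dv}{M_{ji}v^{(p^i)}}=-dh_j-d\rho_j\;.$$
The right side has order $\ge-(p^{j-1}+1)N-1$, and the terms with $i<j$ have order
$\ge-\mu-p^{j-1}N$. Therefore
\begin{equation}\label{order}
\ord_P\ip{\eta_P}{G_jb^{(p^j)}}\ge(p^j-p^{j-1}-1)N+\min\{0,\mu-1\}\;.
\end{equation}

Now let
$$\ell_P=EN+p\min\{0,\mu-1\}\,,\qquad\beta=\big(G_mb^{(p^m)}\big)^{(p)}\;.$$
Taking the $p$-th power in the case $j=m$ of (\ref{order}), and using
$G_{m+1}=GG_m^{(p)}$ in the case $j=m+1$, we find that
\begin{equation}\label{two}
\ord_P\ip{\eta_P^{(p)}}{\beta}\ge\ell_P\,,\qquad
\ord_P\ip{G^*\eta_P}{\beta}\ge\ell_P\;.
\end{equation}
As $\beta$ is regular and non-zero at $P$, Cramer's rule gives
$\ord_P\De(\eta_P)\ge\ell_P$, where
$$\De(\eta):=\det\big(\eta^{(p)},G^*\eta\big)
=\eta_1^p(G^*\eta)_2-\eta_2^p(G^*\eta)_1\;.$$
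This is a non-zero binary form of degree $p+1$.

Consider the map $\nu=(dv_1:dv_2):C\to\PP^1$. We have
$\nu^*\ocal(1)\cong K_C(\sum\mu_PP)$, and $\mu_P\le0$ away from the poles of $v$.
Hence
$$0\le\deg\nu^*\ocal(1)\le2\ga-2+{\sum}'\mu_P\,,$$
where $\sum'$ denotes the sum over the poles. At each pole,
$$\ell_P-(p+1)\mu_P\ge E-2(p+1)>0\;.$$
Indeed, if $\mu\ge1$, this follows from $\mu\le N+1\le2N$; if $\mu\le0$, the left
side equals $EN-p-\mu$. Since $v$ has at least one pole, (\ref{E}) yields
\begin{equation}\label{total}
{\sum}'\ell_P>(p+1)\Big(2\ga-2+{\sum}'\mu_P\Big)\ge\deg\nu^*\ocal(p+1)\ge0\;.
\end{equation}
Thus the section $\nu^*\De$ of $\nu^*\ocal(p+1)$ vanishes identically. So $\nu$
is constant, with value a zero $\eta$ of $\De$. This proves (i) and (ii).

By (\ref{total}), there is a pole $P$ with $\ell_P>0$. There $\eta_P$ is a unit
multiple of $\eta$, and (\ref{two}) shows that $\ip{G_m^*\eta}{b^{(p^m)}}$ vanishes
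at $P$. Applying (ii) $m$ times, we see that $G_m^*\eta$ is a non-zero multiple of
$\eta^{(p^m)}$. Hence $\ip{\eta}{b}$ vanishes at $P$, which is (iii).
\end{proof}

\medskip
\noindent{\sc Proof of Theorem \ref{nocurves}.} Let $\mm$ be the maximal ideal of
$\ocal$. We call an operator (\ref{Phi}) {\it degenerate\/} if the entries of $G$
and $S$ lie in $\ocal$, their off-diagonal entries lie in $\mm$, and exactly one of
$G_{11},G_{22}$ is a unit. By hypothesis, ${\rm diag}(\phi,\psi)$ is degenerate.

Assume that $X_m(\phi,\psi)$ contains a curve whose smooth projective model $C$
has genus $\le\ga$. The vector $(x,y)\in F^2$ is non-constant, because the surface
is finite over the plane, and so it is isotropic for ${\rm diag}(\phi,\psi)$. Among
all pairs $(\Phi,v)$ with $\Phi$ degenerate and $v\in F^2$ isotropic for $\Phi$, we
choose one for which the height of $v$ is least.

If $dv=0$, then $v=\tau\tilde v$ with $\tilde v\in F^2$ of smaller height, and
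$\tilde v$ is isotropic for $\tau^{-1}\Phi\tau$. This operator has the coefficients
$G^{(1/p)},S^{(1/p)}$ and is degenerate, which contradicts our choice. So
$dv\ne0$, and we let $\eta$ be given by Lemma \ref{direction}. We scale it so that
its coordinates lie in $\ocal$ and one of them is $1$. Reducing the equation
$\De(\eta)=0$, we get
$$G_{22}\,\eta_1^p\eta_2-G_{11}\,\eta_1\eta_2^p\in\mm\,,$$
whence $\eta_1\eta_2\in\mm$. Interchanging the two coordinates only changes the sign
of our form, so we may suppose that $\eta=(1,\ep)$ with $\ep\in\mm$. Let
$$T=\la\begin{pmatrix}1&\ep\\ \ep&1\end{pmatrix},\qquad\la^2(1-\ep^2)=1\;.$$
Then $T^*T=1$, and $T$ is a unit scalar modulo $\mm$. Hence $T^*\Phi T$, which has
the coefficients $T^*GT^{(p)}$ and $T^*ST$, is degenerate. Replacing $(\Phi,v)$ by
$(T^*\Phi T,T^*v)$ does not change the height, and it reduces us to the case
$\eta=(1,0)$.

In this case, part (i) of the lemma says that $v_2=w^p$ for some $w\in F$.
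Part (ii) says that $G_{12}=0$. Part (iii) says that at some point $v_2$ has a
pole of higher order than $v_1$. Consequently $\tilde v=(v_1,w)$ has smaller height
than $v$. We have $v=U\tilde v$ with $U={\rm diag}(1,\tau)$, so $\tilde v$ is
isotropic for $U^*\Phi U$. Since $G_{12}=0$, the off-diagonal entries of $\Phi$ are
$$\Phi_{12}=S_{12}-\tau^{-1}G_{21}\,,\qquad\Phi_{21}=G_{21}\tau+S_{21}\,,$$
and those of $U^*\Phi U$ are $\Phi_{12}\tau$ and $\tau^{-1}\Phi_{21}$. It follows
that $U^*\Phi U=\tilde G\tau+\tilde S+\tau^{-1}\tilde G^*$, where
$$\tilde G=\begin{pmatrix}G_{11}&S_{12}\\0&G_{22}^{1/p}\end{pmatrix},\qquad
\tilde S=\begin{pmatrix}S_{11}&-G_{21}^{1/p}\\G_{21}^{1/p}&S_{22}^{1/p}
\end{pmatrix}.$$
Here $\det\tilde G\ne0$, because $G_{11}G_{22}=\det G\ne0$. Thus $U^*\Phi U$ is
again a degenerate operator of the form (\ref{Phi}). This contradicts the
minimality of the height. \qed

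\begin{rmk} If $p\ge5$, then (\ref{E}) holds with $m=\ga=1$. The two polynomials
needed to exclude rational and elliptic curves are then
\begin{eqnarray*}
q_\phi(x)&=&2gx^{p+1}+ax^2\,,\\
q_{\phi^2}(x)&=&2g^{p+1}x^{p^2+1}+2g(a+a^p)x^{p+1}+(a^2+g^2+g^{2/p})x^2\,.
\end{eqnarray*}\end{rmk}

\section{Limits of polynomial curves}\label{s-lim}

We now take $k=K$, a complete algebraically closed field as in the introduction,
of characteristic $p>2$. Our main result is the following:

\begin{thm}\label{main} Let $\ga$ and $m$ satisfy {\rm(\ref{E})}. There exist
$g,a,g',a'\in K$ such that the smooth affine surface $X_m(\phi,\psi)$ has a
Zariski dense entire curve and contains no algebraic curve of geometric genus
$\le\ga$.\end{thm}

The valuation ring to which Theorem \ref{nocurves} will be applied is unrelated
to the absolute value of $K$.

We first describe our space of parameters. Fix $\vartheta\in K$ with
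$r:=|\vartheta|^2>1$, and let $\ucal=\{u\in K:|u-1|<1\}$. In every characteristic,
squaring is a homeomorphism of $\ucal$ onto itself. By a {\it chain\/} we mean a
sequence $\ka=(\ka_n)_{n\ge0}$, with $\ka_n\in\vartheta^{-n}\ucal$, such that the
quantities
$$d_n=\ka_n/\ka_{n+1}\,,\qquad e_n=\ka_{n+1}^p/\ka_n$$
satisfy
\begin{equation}\label{rec}
d_{n+1}^2+e_{n+1}^2=d_n^2+e_n^{2/p}\qquad(n\ge0)\;.
\end{equation}
We put
$$g_n=\ka_n^{p-1}\,,\qquad a_n=d_n^2+e_n^2\,,\qquad
\phi_n=g_n\tau+a_n+\tau^{-1}g_n\,,\qquad D_n=d_n+e_n\tau\;.$$
Since $e_nd_n^p=g_n$ and $e_nd_n=g_{n+1}$, the recurrence (\ref{rec}) gives
\begin{equation}\label{darboux}
\phi_n=D_nD_n^*\,,\qquad\phi_{n+1}=D_n^*D_n\;.
\end{equation}
It is convenient to write $\xi_n=d_n^2$ and $\zeta_n=e_n^{2/p}$. Then $|\xi_n|=r$,
while $|\zeta_n|^p=|e_n|^2=r^{-(p-1)n-p}<1$, and
\begin{equation}\label{rel}
a_n=\xi_n+\zeta_n^p\,,\quad g_n^2=\xi_n^p\zeta_n^p\,,\quad
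a_{n+1}=\xi_n+\zeta_n\,,\quad g_{n+1}^2=\xi_n\zeta_n^p\;.
\end{equation}
Thus for $n\ge1$, the elements $\xi_n$ and $\zeta_{n-1}$ are two distinct roots of
$$f_n(Y):=Y^p(a_n-Y)-g_n^2\;.$$

Chains can be built in either direction. If $a_{n+1}\in\vartheta^2\ucal$ and
$0<|g_{n+1}|\le1$, then the Newton polygon shows that $f_{n+1}$ has one root $\xi$
of absolute value $r$, which lies in $\vartheta^2\ucal$, and $p$ roots of absolute
value $<1$.
\begin{itemize}
\item {\it Forward step.} Given $\ka_n$ and $\ka_{n+1}$, put
$a_{n+1}=\xi_n+\zeta_n$. Let $d_{n+1}\in\vartheta\,\ucal$ be the square root of
$\xi$, and put $\ka_{n+2}=\ka_{n+1}/d_{n+1}$. Then
$e_{n+1}^2=g_{n+1}^2/\xi^p=a_{n+1}-\xi$, so (\ref{rec}) holds.
\item {\it Backward step.} Given $\ka_{n+1}$ and $\ka_{n+2}$, choose any root
$\zeta$ of $f_{n+1}$ with $|\zeta|<1$. Let $d_n\in\vartheta\,\ucal$ be the square
root of $a_{n+1}-\zeta$, and put $\ka_n=d_n\ka_{n+1}$. Then
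$e_n^2=g_{n+1}^2/d_n^2=\zeta^p$, so (\ref{rec}) holds and $\zeta_n=\zeta$.
\end{itemize}
The set of all chains is a complete metric space for the distance
$$\sup_n\big|(\ka_n'/\ka_n)^2-1\big|
=\sup_n\big|\vartheta^{2n}(\ka_n'^{\,2}-\ka_n^2)\big|\,,$$
and each $\ka_n$ is a continuous function on it.

Since $\ucal$ is uncountable, we can choose $\ka_0,\ka_1$ algebraically independent
over $\FF_p$. We continue them by forward steps to a chain $\ka$, which is fixed
from now on. Note that $d_0,e_0$ are also algebraically independent. Quantities
attached to other chains $\ka',\ka''$ will carry the corresponding primes. We say
that $\ka'$ has {\it level\/} $n$ if $n$ is the least integer $\ge0$ such that
$\ka_i'=\ka_i$ for all $i\ge n$. We let $\tcal$ denote the closure of the set of
chains of finite level.

\begin{lem}\label{dense} Every non-empty open subset of $\tcal$ contains chains of
arbitrarily large finite level.\end{lem}

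\begin{proof} Let $\ka'$ have finite level, and let $N$ be at least this level. It
suffices to find a chain $\ka''$ of level $N+1$ whose distance from $\ka'$ tends to
$0$ as $N\to\infty$. By (\ref{rel}),
$$f'_{N+1}(\zeta'_N+\de)=-\zeta_N'^{\,p}\de+\xi'_N\de^p-\de^{p+1}\;.$$
This polynomial in $\de$ has a root of absolute value
$$\ep:=\big(|\zeta_N'|^p/r\big)^{1/(p-1)}\;.$$
We have $0<\ep<1$, and $\ep\to0$ as $N\to\infty$. We put $\ka''_i=\ka'_i$ for
$i>N$, and we define $\ka''_N$ by the backward step with $\zeta''_N=\zeta'_N+\de$.
Then $\ka''_N\ne\ka'_N=\ka_N$.

We claim that the remaining backward steps can be made so that
\begin{equation}\label{close}
|\xi''_n-\xi'_n|\le\ep\,,\qquad\big|(\ka''_n/\ka'_n)^2-1\big|\le\ep/r\,,\qquad
|a''_n-a'_n|\le\ep
\end{equation}
for all $n$. These inequalities are trivial for $n>N$. We have
$$\ka_n'^{\,2}=\xi'_n\ka_{n+1}'^{\,2}\,,\qquad a'_n=\xi'_n+e_n'^{\,2}\,,\qquad
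e_n'^{\,2}=\ka_{n+1}'^{\,2p}/\ka_n'^{\,2}\,,\qquad|e'_n|<1\,,$$
and likewise for $\ka''$. So the first inequality for $n$ and the second for $n+1$
together imply the other two for $n$. This settles the case $n=N$.

Now let $n<N$, and suppose that (\ref{close}) holds for $n+1$. Then
$$f''_{n+1}(\zeta'_n+\de)=c-\zeta_n'^{\,p}\de+(\mbox{higher powers of }\de)\,,$$
where
$$c=\zeta_n'^{\,p}(a''_{n+1}-a'_{n+1})+g_{n+1}'^{\,2}-g_{n+1}''^{\,2}\;.$$
As $|g'_{n+1}|^2=r|\zeta'_n|^p$, we get $|c|\le\ep|\zeta'_n|^p$. By the Newton
polygon, there is a root $\de$ with $|\de|\le\ep$. The backward step with
$\zeta''_n=\zeta'_n+\de$ gives $\xi''_n-\xi'_n=a''_{n+1}-a'_{n+1}-\de$, so the
first inequality holds for $n$. This proves the claim, and the distance from
$\ka''$ to $\ka'$ is at most $\ep/r$.
\end{proof}

\begin{lem}\label{valuation} There is a valuation $\val:K^*\to\mathbb R$ such that
for every chain $\ka'$ of finite level $n\ge1$,
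$$\val(a_0)=\val(a_0')=0\,,\qquad\val(g_0)=p^n\val(g_0')>0\;.$$\end{lem}

\begin{proof} We extend to $K$ the order of vanishing along $d_0=0$ on the rational
function field $\FF_p(d_0,e_0)$. Thus $\val(\xi_0)>0=\val(\zeta_0)$. We shall
repeatedly use the following observation: if $\val(a)=0<\val(g)$, then exactly one
root of $Y^p(a-Y)-g^2$ has valuation $0$, and the others have positive valuation.

We first show that $\val(\xi_i)>0=\val(\zeta_i)$ for all $i$. If this holds for
$i$, then $\val(a_{i+1})=0<\val(g_{i+1})$ by (\ref{rel}), and $\zeta_i$ is the root
of $f_{i+1}$ of valuation $0$. The root $\xi_{i+1}$ is different from $\zeta_i$, so
it has positive valuation, and $\zeta_{i+1}^p=a_{i+1}-\xi_{i+1}$ has valuation $0$.
It now follows from (\ref{rel}) that
$$\val(a_i)=0\,,\qquad\val(g_i)=p\val(g_{i+1})>0\qquad(i\ge0)\;.$$

Next we show, by descending induction, that $\val(\zeta'_i)>0=\val(\xi'_i)$ for
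$i<n$. We have $f'_n=f_n$. Since $\ka'_{n-1}\ne\ka_{n-1}$, we have
$\xi'_{n-1}\ne\xi_{n-1}$, and so the root $\zeta'_{n-1}=a_n-\xi'_{n-1}$ of $f_n$ is
different from $\zeta_{n-1}$. This gives the assertion for $i=n-1$. If it holds for
some $i\ge1$, then $\val(a'_i)=0<\val(g'_i)$, and $\xi'_i$ is the root of $f'_i$ of
valuation $0$. Hence the root $\zeta'_{i-1}$ has positive valuation, and
$\xi'_{i-1}=a'_i-\zeta'_{i-1}$ has valuation $0$.

By (\ref{rel}), we conclude that $\val(a'_i)=0$ and $\val(g'_i)=\val(g'_{i+1})$ for
$i<n$. Therefore $\val(g'_0)=\val(g_n)=p^{-n}\val(g_0)$.
\end{proof}

We now construct the entire curves. For $h=\sum h_iu^i$ and $s>0$, we let
$\|h\|_s=\max_i|h_i|s^i$. These norms are multiplicative, and the ring of entire
functions is complete for the topology they define. If $h(0)=0$, then
$\|h-c\|_s\ge1$ for $c\in\FF_p^*$. Since $\wp(h)=\prod_{c\in\FF_p}(h-c)$, it follows
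that
\begin{equation}\label{wp}
\|h\|_s\le\|\wp(h)\|_s\qquad\mbox{whenever }h(0)=0\;.
\end{equation}

\begin{prop}\label{entire} For every $\ka'\in\tcal$ and every $m\ge1$, the surface
$X_m(\phi_0,\phi_0')$ has an entire curve.\end{prop}

\begin{proof} Let $U_n=D_0D_1\cdots D_{n-1}$, and consider the additive polynomials
$$A_n(u)=U_n(\ka_nu)\;.$$
Since $D_n(\ka_{n+1}u)=\ka_n(u+e_n^2u^p)$, we have
$$A_0(u)=\ka_0u\,,\qquad A_{n+1}(u)=A_n(u)+A_n(e_n^2u^p)\;.$$
Hence the coefficients of $A_n$ have absolute value $\le1$, its linear term is
$\ka_0u$, and
$$\|A_{n+1}-A_n\|_s\le r^{-(p-1)n-p}s^p$$
as soon as the right side is $\le1$. So $A_n$ converges to an entire function
$A(u)=\ka_0u+\cdots$. The same construction applies to any chain $\ka'$ and gives
$A'_n\to A'$. The convergence is uniform in $\ka'$, and each $A'_n$ depends
continuously on $\ka'$. Thus $A'$ also depends continuously on $\ka'$.

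By (\ref{darboux}), we have $\phi_nD_n=D_n\phi_{n+1}$. Induction on $n$ gives
$\phi_0U_n=U_n\phi_n$ and $U_n^*U_n=\phi_n^n$, so that
$U_n^*\phi_0^jU_n=\phi_n^{n+j}$. Therefore, by (\ref{adj}),
\begin{equation}\label{pull}
q_{\phi_0^j}\big(A_n(u)\big)\equiv q_{\phi_n^{n+j}}(\ka_nu)\;.
\end{equation}
If $\ka'$ has level $\le n$, then the right side of (\ref{pull}) is the same for
$\ka$ and for $\ka'$. Hence
\begin{equation}\label{poly}
q_{\phi_0^j}(A_n)-q_{\phi_0'^{\,j}}(A'_n)=\wp(h_j)\qquad(j=m,\,m+1)\,,
\end{equation}
where $h_j\in K(u)$ is integral over $K[u]$ and so is a polynomial. The left side
vanishes at $u=0$, so we may take $h_j(0)=0$.

Now let $\ka'\in\tcal$ be arbitrary. We approximate it by a sequence of chains of
finite level, and for each of them we write down (\ref{poly}), with values of $n$
tending to infinity. The left sides converge to
$q_{\phi_0^j}(A)-q_{\phi_0'^{\,j}}(A')$. Since $\wp$ is additive, (\ref{wp}) shows
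that the corresponding polynomials $h_j$ form a Cauchy sequence. If $H_j$ denotes
its limit, then $(A,A',H_m,H_{m+1})$ is an entire curve in $X_m(\phi_0,\phi_0')$.
\end{proof}

\medskip
\noindent{\sc Proof of Theorem \ref{main}.} For an integer $N\ge1$ and a polynomial
$P$ in four variables over $\FF_p$, consider the closed set
$$Z_{N,P}=\big\{\ka'\in\tcal:\ g_0'^{\,N}=g_0\,P(g_0,a_0,g_0',a_0')\big\}\;.$$
If $Z_{N,P}$ contains a chain $\ka'$ of finite level $n\ge1$, then by Lemma
\ref{valuation},
$$N\val(g_0')\ge\val(g_0)=p^n\val(g_0')>0\,,$$
and so $p^n\le N$. Hence, by Lemma \ref{dense}, the set $Z_{N,P}$ is nowhere dense in
$\tcal$. There are countably many pairs $(N,P)$, and $\tcal$ is a non-empty complete
metric space. By Baire's theorem, some $\ka'\in\tcal$ lies in none of the $Z_{N,P}$.
We take
$$(g,a,g',a')=(g_0,a_0,g_0',a_0')\;.$$

By the choice of $\ka'$, no power of $g'$ is divisible by $g$ in the ring
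$B=\FF_p[g,a,g',a']$. Thus $B$ has a prime ideal $\mathfrak p$ which contains $g$
but not $g'$. A valuation ring of $K$ dominating $B_{\mathfrak p}$ satisfies the
hypothesis of Theorem \ref{nocurves}. Hence $X_m(\phi,\psi)$ contains no curve of
geometric genus $\le\ga$.

By Proposition \ref{entire}, this surface has an entire curve. If the entire curve
were not Zariski dense, its Zariski closure would be an irreducible curve of
positive geometric genus. It would then lift to the smooth projective model of that
curve, which is impossible by the theorem of Berkovich quoted in the introduction.
\qed

\begin{rmk} By (\ref{poly}), the surface $X_m(\phi_0,\phi_0')$ contains polynomial
curves whenever $\ka'$ has finite level. So in our family, rational curves exist for
a dense set of parameters in $\tcal$ and are absent for a residual set, while entire
curves exist for all of them.\end{rmk}

\section{The construction in characteristic 2}\label{s-two}

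When $p=2$, the polynomial $q_\al$ reduces to $c_0x^2$ and carries too little
information. We replace it by a Witt vector. For a $k$-algebra $L$, let $W(L)$
denote the ring of Witt vectors of length two, with $\tau(f_0,f_1)=(f_0^2,f_1^2)$ and
$\wp=\tau-1$. We recall that
$$(f_0,f_1)+(f_0',f_1')=(f_0+f_0',\,f_1+f_1'+f_0f_0')\,,\qquad
2(f_0,f_1)=(0,f_0^2)\,,$$
that $4=0$, and that $f\mapsto(f,0)$ is multiplicative. For a self-adjoint
$\al=\sum c_i\tau^i\in\rcal$, we now put
$$q_\al(x)=\Big(c_0^{1/2}x,\ \sum_{i>0}c_ix^{2^i+1}\Big)\in W(k[x])\,,$$
and we define $X_m(\phi,\psi)\subset\Aff^6$ by the equations
$$\wp(z_j)=q_{\phi^j}(x)+q_{\psi^j}(y)\qquad(j=m,\,m+1)$$
in Witt vectors $z_m,z_{m+1}$. This is again a finite \'etale cover of the plane.

\begin{thm}\label{main2} Let $K$ have characteristic $2$, and let $\ga$ and $m$
satisfy {\rm(\ref{E})}. There exist $g,a,g',a'\in K$ such that a connected component
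of $X_m(\phi,\psi)$ has a Zariski dense entire curve and contains no algebraic curve
of geometric genus $\le\ga$.\end{thm}

\begin{proof} The construction of the chains and Lemmas \ref{dense} and
\ref{valuation} do not use that $p$ is odd. So it suffices to extend Theorem
\ref{nocurves} and Proposition \ref{entire}; the proof of Theorem \ref{main} then
applies as it stands.

Let $L$ be a perfect $k$-algebra. The ring $W(k)[\tau,\tau^{-1}]$ acts on $W(L)$, and
(\ref{adj}) holds modulo $\wp(W(L))$. We lift our bilinear form to $W(L)^2$ as
$v_1w_1+v_2w_2$. For $v\in L^2$, let
$$\La(v)=\wp(W(L))+\{(0,c_1v_1+c_2v_2):c_1,c_2\in k\}\;.$$
Given a self-adjoint matrix $\Theta=\sum M_i\tau^i$ over $\rcal$, we choose a
self-adjoint lift $\hat\Theta$ over $W(k)[\tau,\tau^{-1}]$ and a lift
$\hat v\in W(L)^2$ of $v$. We let $Q(\Theta,v)$ denote the class of
$\ip{\hat v}{\hat\Theta\hat v}$ modulo $\La(v)$.

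\medskip\noindent{\it Claim:\ \ $Q(\Theta,v)$ does not depend on the lifts. If
$v=U\tilde v$ for a matrix $U$ over $\rcal$, then $\La(v)\subset\La(\tilde v)$, and
$Q(\Theta,v)=Q(U^*\Theta U,\tilde v)$ modulo $\La(\tilde v)$.}

\medskip\noindent{\it Proof of the claim:\/} Modulo $\wp(W(L))$, replacing $\hat v$ by
$\hat v+2w$ adds $4\ip{w}{\hat\Theta\hat v}=0$. Two choices of $\hat\Theta$ differ by
twice a lift of some self-adjoint $\Xi=\sum\Xi_i\tau^i$ over $\rcal$, and this adds
$(0,\ip{v}{\Xi v})$. Modulo $\wp(L)$, the terms of $\ip{v}{\Xi v}$ with indices $i$
and $-i$ cancel for $i\ne0$. As $\Xi_0$ is symmetric, what remains is the square of a
linear form in $v$, which is congruent to that linear form. This proves the first
assertion. The inclusion $\La(v)\subset\La(\tilde v)$ follows from
$c\cdot\al(w)\equiv\al^*(c)\,w$, and the last assertion follows by lifting $U$.

\medskip
The same statements hold for scalars in place of vectors. Using the lifts $(f,0)$,
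we find that $Q(\al,x)$ is represented by $q_\al(x)$. Likewise $Q(\Theta,v)$ is
represented by a Witt vector $(f_0,f_1)$ in which $f_0$ is a linear form in $v$ and
$$f_1=\sum_{i>0}\ip{v}{M_iv^{(2^i)}}+(\mbox{a polynomial of degree $\le2$ in $v$})\;.$$

We now call a non-constant $v\in F^2$ isotropic for $\Phi$ if $Q(\Phi^j,v)=0$ for
$j=m,m+1$. A curve in $X_m(\phi,\psi)$ gives a vector isotropic for
${\rm diag}(\phi,\psi)$, and by the claim, isotropy passes from $(\Phi,U\tilde v)$ to
$(U^*\Phi U,\tilde v)$ as before. If $v$ is isotropic, then after adding a linear form
to $f_1$ we have $(f_0,f_1)=\wp(h_0,h_1)$; i.e.,
\begin{equation}\label{witt}
h_0^2-h_0=f_0\,,\qquad h_1^2-h_1=f_1+h_0f_0\;.
\end{equation}
Here $h_0,h_1\in F$, and $\ord_Ph_0\ge-N_P(v)/2$. Hence the second equation has the
form (\ref{star}), with $\ord_P\rho_j\ge-2N_P(v)$. The rest of the proofs of Lemma
\ref{direction} and Theorem \ref{nocurves} is unchanged.

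We turn to Proposition \ref{entire}. By the claim, (\ref{pull}) holds modulo $\La(u)$.
Twice its right side lies in $\La(u)$. So in place of (\ref{poly}) we obtain
$$q_{\phi_0^j}(A_n)+q_{\phi_0'^{\,j}}(A'_n)=\wp(h_0,h_1)+(0,cu)\,,$$
where $c\in K$, and $h_0,h_1$ are polynomials vanishing at $0$. Fix $j$, and consider
an approximating sequence as before. By (\ref{witt}) and (\ref{wp}), the polynomials
$h_0$ converge, and then so do the polynomials $B=h_1^2-h_1+cu$. Writing
$B=\sum B_iu^i$, we have
$$c=\sum_{i\ge0}(B_{2^i})^{1/2^i}\,,$$
because the contribution of $h_1^2-h_1$ to this sum telescopes. Thus $\|B\|_s\le1$
implies $|c|\le1/s$. Applying this to differences, we see that the constants $c$
converge, and then by (\ref{wp}) so do the $h_1$. In the limit,
$$q_{\phi_0^j}(A)+q_{\phi_0'^{\,j}}(A')=\wp(H_j)+(0,c_ju)\qquad(j=m,\,m+1)\,,$$
where $c_j\in K$, and $H_j$ is a Witt vector of entire functions.

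It remains to remove the terms $(0,c_ju)$. Let $\sigma\in K[\tau]$, of degree $l$ in
$\tau$, be the separable additive polynomial whose roots form the $\FF_2$-span of
$c_m$ and $c_{m+1}$. Then $\pi=\sigma^*\tau^l$ is a non-zero element of $K[\tau]$, and
$$c_j\,\pi(t)\equiv\pi^*(c_j)\,t=0\,,$$
so that $c_j\pi(t)\in\wp(K[t])$. Hence the non-constant map
$t\mapsto\big(A(\pi(t)),A'(\pi(t))\big)$ lifts to an entire curve in
$X_m(\phi_0,\phi_0')$. We take the connected component which contains it.
\end{proof}

\end{document}
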